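\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\begin{document}

\title{Disjoint Paths in Acyclic Digraphs:\\ A Polynomial Gap for Parameterized Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a directed acyclic graph with $n$ vertices and $k$ pairs of terminals, we wish to connect as many pairs as possible by disjoint paths.
An optimal solution can be found in time $n^{O(k)}$, but not in time $f(k)\,n^{O(1)}$ unless ${\rm FPT}={\rm W[1]}$.
We ask how well the problem can be approximated within the latter time bound.
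The strongest known result, due to W{\l}odarczyk~\cite{W}, excludes constant ratios and some ratios of the form $(\log k)^{o(1)}$.
Even a $(\log k)$-approximation has remained possible.

We show that a polynomial loss is unavoidable.
For every $\varepsilon>0$ it is W[1]-hard to distinguish instances in which all $k$ pairs can be connected from instances in which fewer than $k^{1/2+\varepsilon}$ can.
This holds for vertex-disjoint and for edge-disjoint paths.
Under the Exponential Time Hypothesis, the distinction cannot even be made in time $f(k)\,n^{k^{\delta}}$, for some $\delta>0$ depending on $\varepsilon$.
The hard instances belong to a class that admits a $(1+\sqrt{k})$-approximation, so on this class the exponent $1/2$ is exact.
The lower bounds extend to disjoint shortest paths in undirected graphs.
\end{abstract}

\section{Introduction}
Connecting prescribed pairs of vertices by disjoint paths is one of the basic problems of network routing.
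Acyclic networks arise whenever the routes move forward in time.
Think of a dispatcher who has to guide a few trains through a large station.
A vertex stands for a piece of track at a given minute, and no two trains may occupy the same vertex.
The network is huge, but the number $k$ of trains is small.
The dispatcher can therefore afford a running time of $f(k)\,n^{O(1)}$, where $n$ is the number of vertices and $f$ is a computable function.
Such algorithms are called {\em fixed-parameter tractable\/} (FPT).
An FPT algorithm that always finds a best schedule is unlikely to exist.
But if all $k$ trains can be scheduled, one might still hope to schedule $k/\log k$ of them, or at least $k^{0.9}$.
We prove that this is no easier.

{\bf Previous work:}
In undirected graphs, Robertson and Seymour~\cite{RS} give an FPT algorithm for the disjoint paths problem.
In general directed graphs the problem is NP-hard for two pairs, as shown by Fortune, Hopcroft and Wyllie~\cite{FHW}.
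Guruswami et al.~\cite{GKRSY} turn this into a strong hardness of approximation result.
Acyclic digraphs lie in between.
Here the problem can be solved in time $n^{O(k)}$~\cite{FHW}, and Slivkins~\cite{S} proves that it is W[1]-hard.
Chitnis~\cite{C} rules out time $f(k)\,n^{o(k)}$ under the Exponential Time Hypothesis (ETH), even for edge-disjoint paths in planar acyclic digraphs.

For edge-disjoint paths in acyclic digraphs, Chekuri, Khanna and Shepherd~\cite{CKS} give a polynomial-time $O(\sqrt n)$-approximation.
Chalermsook, Laekhanukit and Nanongkai~\cite{CLN} prove a nearly matching lower bound.
In their instances $k$ grows polynomially with $n$, so the bound says nothing about FPT algorithms.

Chitnis, Thomas and Wirth~\cite{CTW} ask for parameterized inapproximability results on acyclic digraphs; see also~\cite{C}.
W{\l}odarczyk~\cite{W} obtains the first one.
He shows that, for every constant $c$, it is W[1]-hard to distinguish instances in which all $k$ pairs can be connected from those in which fewer than $k/c$ can.
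His reduction arranges copies of a hard instance in randomly connected layers.
As he points out, the number of pairs grows so quickly that the method only reaches ratios of the form $(\log k)^{o(1)}$.
To our knowledge this is the best bound to date.

Bentert, Fomin and Golovach~\cite{BFG} study the variant in which every path must be a shortest path.
They exclude FPT approximations with ratio $k^{o(1)}$ if ${\rm FPT}\neq{\rm W[1]}$, and with ratio $o(k)$ under the stronger assumption Gap-ETH.

{\bf Our contribution:}
We settle whether disjoint paths in acyclic digraphs admit an FPT approximation with a polylogarithmic, or any subpolynomial, ratio.
Unless ${\rm FPT}={\rm W[1]}$, they do not even admit the ratio $k^{1/2-\varepsilon}$.
The proof starts from an exact problem and uses no probabilistically checkable proofs.

In Section~\ref{sec:fair} we construct a gadget that we call a {\em crossbar}.
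It has arbitrarily many terminal pairs, each of which has one of $h$ {\em roles}.
In a positive instance all pairs can be connected.
In a negative instance it is impossible to connect even one pair of every role.
The crossbar is built from GRID TILING WITH $\leq$, which is also the starting point of Chitnis~\cite{C}.

In Section~\ref{sec:approx} we prove the main theorem.
Like W{\l}odarczyk~\cite{W}, we send every pair through several layers of gadgets and select the arrangement by a union bound.
The gain comes from the width of the gadgets.
A gadget with only $h$ pairs is defeated by omitting any one of them, whereas a crossbar forces a solution to omit an entire role.
We use about $\sqrt k$ crossbars per layer, each traversed by about $\sqrt k$ pairs.
To keep the paths on their intended routes, we use Behrend's sphere construction~\cite{B} in the manner of Ruzsa and Szemer\'edi~\cite{RSz}.
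A related labeling by vectors appears in the work of Chuzhoy et al.~\cite{CGKT} on routing with congestion.
The random choice of roles follows a technique from Ramsey theory; see Dudek and R\"odl~\cite{DR}.

The same section gives a simple $(1+\sqrt k)$-approximation for a class of instances that contains ours.
For this class the exponent is therefore determined.
We do not determine it for all acyclic instances, where the range between $\sqrt k$ and the trivial ratio $k$ remains open.

In Section~\ref{sec:short} we transfer the result to disjoint shortest paths in undirected graphs.
This raises the bound of~\cite{BFG} under ${\rm FPT}\neq{\rm W[1]}$ from $k^{o(1)}$ to $k^{1/2-\varepsilon}$.

\section{The formal model}\label{sec:model}
We write $[m]=\{1,\ldots,m\}$.
Let $G$ be a directed acyclic graph with $n$ vertices.
A {\em request\/} is a pair $(s,t)$ of vertices, called its {\em source\/} and its {\em target}.
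A set of requests is {\em routable\/} if there are pairwise vertex-disjoint directed paths, one from the source to the target of each request.

\begin{definition}[MAX DISJOINT PATHS]
Given a directed acyclic graph $G$ and $k$ requests, find a largest routable set of requests together with its paths.
\end{definition}

We refer to this problem as MDP and denote the size of an optimal solution by $\OPT$.
The parameter is $k$.
An algorithm has {\em approximation ratio\/} $\rho(k)$ if it always routes at least $\OPT/\rho(k)$ requests.

The {\em region\/} of a request $(s,t)$ is the set of vertices that lie on some path from $s$ to $t$.
The {\em overlap graph\/} of an instance has the requests as its vertices.
Two requests are adjacent if their regions intersect.

To illustrate these notions, suppose that one train runs from west to east and another from south to north.
If their tracks cross on a bridge, the regions are disjoint and $\OPT=2$.
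If the tracks instead share an edge, the regions overlap and $\OPT=1$.
Such a junction has a side effect, because each train can now turn onto the track of the other.
In a network with many junctions, a train might leave its track, avoid a conflict and return later.
Our construction has to prevent this.

One may also ask for paths that are merely edge-disjoint.
We handle both versions at once.
Call an instance {\em narrow\/} if its $2k$ terminals are distinct, no edge enters a source or leaves a target, and every vertex has in-degree at most $1$ or out-degree at most $1$.

\begin{proposition}\label{prop:narrow}
In a narrow instance, paths for different requests are vertex-disjoint if and only if they are edge-disjoint.
\end{proposition}
\begin{proof}
Suppose that two such paths share a vertex $v$.
A terminal can only lie on the path of its own request, so $v$ is an inner vertex of both paths.
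Hence both use the only edge entering $v$, or both use the only edge leaving $v$.
The converse is clear.
\end{proof}

\section{The complexity of serving every role}\label{sec:fair}
In this section the requests are divided into roles, and we ask for a solution in which every role is represented.
We show that this is hard even if each role has many requests and all of them can be routed together.
The reduction is from the following problem, abbreviated GT.

\begin{definition}[GRID TILING WITH $\leq$]
Given integers $\kappa,m$ and sets $S_{i,j}\subseteq[m]\times[m]$ for $i,j\in[\kappa]$, decide whether there are pairs $(a_{i,j},b_{i,j})\in S_{i,j}$ such that $a_{i,j}\leq a_{i,j+1}$ whenever $j<\kappa$, and $b_{i,j}\leq b_{i+1,j}$ whenever $i<\kappa$.
\end{definition}

The next statement is the only hardness result that we rely on.
It is due to Marx and Sidiropoulos~\cite{MS}; see also~\cite[Section~14.4]{CFK}.

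\begin{proposition}[\cite{MS,CFK}]\label{prop:gt}
GT is W[1]-hard when parameterized by $\kappa$.
Unless ETH fails, it cannot be solved in time $f(\kappa)\,m^{o(\kappa)}$ for any computable function $f$.
\end{proposition}

We now describe the crossbar.
It is determined by an instance $\mathcal I$ of GT and a finite set of {\em ports}, each of which has a role in $[2\kappa]$.
A port with role $i\leq\kappa$ is {\em horizontal\/} and represents row $i$.
A port with role $\kappa+j$ is {\em vertical\/} and represents column $j$.
A role may occur any number of times, or not at all.
Every port $p$ has two vertices $\pin(p)$ and $\pout(p)$.
If all ports have the same orientation, the crossbar consists of the edges $(\pin(p),\pout(p))$ and nothing else.

Otherwise, let there be $\alpha\geq1$ horizontal and $\beta\geq1$ vertical ports.
Sort the ports of each orientation by non-decreasing role.
The $\mu$-th horizontal port {\em owns\/} the $x$-coordinates $x=(\mu-1)m+a$ with $a\in[m]$, and we set $\val(x)=a$.
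In the same way, the $\nu$-th vertical port owns the $y$-coordinates $y=(\nu-1)m+b$ with $b\in[m]$, and $\val(y)=b$.
A pair $(x,y)\in[\alpha m]\times[\beta m]$ is a {\em position}.
The {\em strip\/} of a port is the set of positions that have a coordinate owned by it.
A horizontal and a vertical strip intersect in an $m\times m$ square of positions, called a {\em cell}.
There are three kinds of edges.

\begin{enumerate}
\item Every position $(x,y)$ carries edges $H(x,y)$ and $V(x,y)$, whose endpoints belong to this position alone.
Let the owners of $x$ and $y$ represent row $i$ and column $j$.
If $(\val(x),\val(y))\in S_{i,j}$, the two edges are vertex-disjoint and the position is a {\em bridge}.
Otherwise $H(x,y)$ and $V(x,y)$ are one and the same edge, and the position is a {\em junction}.

\item For $y<\beta m$, a {\em horizontal link\/} leads from the head of $H(x,y)$ to the tail of $H(x,y+1)$.
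If moreover $\val(y)=m$, further horizontal links lead from this head to the tail of $H(x',y+1)$, for every $x'>x$ with the same owner as $x$.
Symmetrically, for $x<\alpha m$, a {\em vertical link\/} leads from the head of $V(x,y)$ to the tail of $V(x+1,y)$.
If moreover $\val(x)=m$, further vertical links lead from this head to the tail of $V(x+1,y')$, for every $y'>y$ with the same owner as $y$.

\item If a horizontal port $p$ owns $x$, there are edges from $\pin(p)$ to the tail of $H(x,1)$ and from the head of $H(x,\beta m)$ to $\pout(p)$.
If a vertical port $p$ owns $y$, there are edges from $\pin(p)$ to the tail of $V(1,y)$ and from the head of $V(\alpha m,y)$ to $\pout(p)$.
\end{enumerate}

Every link increases one coordinate and decreases neither, so the crossbar is acyclic.
The tail of an edge of the first kind has out-degree $1$, and its head has in-degree $1$.
No edge enters a vertex $\pin(p)$ or leaves a vertex $\pout(p)$.
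A {\em path for $p$\/} is a path from $\pin(p)$ to $\pout(p)$.
Every port has such a path, obtained by keeping one of its coordinates fixed.

\begin{lemma}\label{lem:strip}
Suppose that both orientations occur, and let $P$ be a path for a horizontal port $p$.
All inner vertices of $P$ belong to positions in the strip of $p$, and both coordinates are non-decreasing along $P$.
In every cell of this strip, $P$ moves by unit steps from a position with $\val(y)=1$ to a position with $\val(y)=m$.
The symmetric statement holds for vertical ports.
\end{lemma}
\begin{proof}
No vertex $\pin(p')$ or $\pout(p')$ can be an inner vertex of a path.
Hence $P$ visits a sequence of positions joined by links, and no coordinate decreases.
The first and the last $x$-coordinate are owned by $p$.
So are all the others, because $p$ owns an interval.

A vertical link that starts at a position with $\val(x)=m$ leaves the strip, so $P$ uses no such link.
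Every other vertical link is a unit step inside a cell that leaves $y$ unchanged.
Every horizontal link increases $y$ by exactly $1$, and it is a unit step unless it leads to the next cell.
As $y$ grows from $1$ to $\beta m$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:cross}
Every crossbar for $\mathcal I$ has the following properties.
\begin{enumerate}
\item[(a)] If $\mathcal I$ has a solution, then there are pairwise vertex-disjoint paths for all ports.
\item[(b)] If there are pairwise vertex-disjoint paths for a set of ports in which all $2\kappa$ roles occur, then $\mathcal I$ has a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that both orientations occur.
Let $(a_{i,j},b_{i,j})$ be a solution, and consider a cell whose ports represent row $i$ and column $j$.
The path for the horizontal port traverses the cell on the edges $H(x,y)$ with $\val(x)=a_{i,j}$.
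The path for the vertical port traverses it on the edges $V(x,y)$ with $\val(y)=b_{i,j}$.

Along a horizontal strip the column index $j$ does not decrease, and so neither does $a_{i,j}$.
Hence the pieces in consecutive cells are joined by horizontal links.
The same holds for vertical strips.
Every cell is visited by just two paths.
They have exactly one position in common, and this position is a bridge because $(a_{i,j},b_{i,j})\in S_{i,j}$.
One path uses the edge $H$ there and the other uses the edge $V$, so all paths are vertex-disjoint.

(b) Choose one of the given paths for each role.
Let $P_i$ be the path that represents row $i$, and let $Q_j$ be the path that represents column $j$.
Consider the cell in which their strips intersect, and view its positions as a planar $m\times m$ grid.
By Lemma~\ref{lem:strip}, $P_i$ joins two opposite sides of this grid and $Q_j$ joins the other two.
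Hence they visit a common position $(x,y)$.
Since they are vertex-disjoint, this position is a bridge.
Thus the pair $(a_{i,j},b_{i,j})=(\val(x),\val(y))$ lies in $S_{i,j}$.

The vertical ports are sorted by role, so $P_i$ crosses the strip of $Q_j$ before that of $Q_{j+1}$.
Its $x$-coordinate does not decrease and always has the same owner.
Therefore $a_{i,j}\leq a_{i,j+1}$.
Symmetrically, $b_{i,j}\leq b_{i+1,j}$.
\end{proof}

Note that the number of roles depends only on $\kappa$, however many ports there are.

\begin{theorem}\label{th:fair}
Let $\sigma$ be any computable function with positive integer values.
Consider instances of MDP whose requests are divided into $h$ roles of $\sigma(h)$ requests each.
It is W[1]-hard, with parameter $h$, to distinguish the case that all requests are routable from the case that every routable set misses a role.
\end{theorem}
\begin{proof}
Given an instance of GT, let $h=2\kappa$.
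Build a crossbar with $\sigma(h)$ ports of every role and take the requests $(\pin(p),\pout(p))$.
The claim follows from Lemma~\ref{lem:cross} and Proposition~\ref{prop:gt}.
\end{proof}

\section{Approximating the number of requests}\label{sec:approx}
A single crossbar yields no useful gap for MDP, because a solution can give up one role and keep the others.
We will therefore let every request play different roles in many crossbars.
The resulting instances have a triangle-free overlap graph.
We first record what can be achieved on such instances.

\begin{proposition}\label{prop:alg}
On instances whose overlap graph is triangle-free, MDP has a polynomial-time approximation algorithm with ratio $1+\sqrt k$.
\end{proposition}
\begin{proof}
Compute the regions by graph search and discard the requests whose region is empty.
Let $k'$ requests remain, so that $\OPT\leq k'\leq k$.
Every independent set of the remaining overlap graph is routable by arbitrary paths.
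If some request has at least $\sqrt{k'}$ neighbors, route these neighbors.
They are independent because there is no triangle.
Otherwise route a maximal independent set, which has at least $k'/(1+\sqrt{k'})$ elements.
In both cases at least $\OPT/(1+\sqrt k)$ requests are routed.
\end{proof}

For the lower bound we need a system of routes.
Given integers $h\geq2$ and $d\geq4$, set
\[
\ell=(4d^2h)^2,\qquad q=\ell^{\,d},\qquad M=\ell q,\qquad N=M^d=q^{d+1}.
\]
The squared Euclidean norm takes at most $dq^2$ values on $[q]^d$.
Hence at least $q^{d-2}/d\geq q^{d-3}$ vectors of $[q]^d$ have the same norm.
Fix a set $D$ of exactly $q^{d-3}$ such vectors.
We call them {\em directions}.

A {\em hub\/} is a pair $(j,w)\in[\ell]\times\mathbb Z_M^d$, and $j$ is its {\em layer}.
Every layer has $N$ hubs.
A {\em line\/} is a pair $(z,u)\in\mathbb Z_M^d\times D$.
It has direction $u$ and passes through the hubs $(j,z+ju)$ for $j\in[\ell]$.
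Through every hub there is exactly one line of each direction.
The number of lines is
\[
k=N\,|D|=q^{2d-2}.
\]
Finally, let $g=2h^2N$.
Since $2h^2\leq\ell\leq q$, we have
\begin{equation}\label{eq:g}
g\leq q^{d+2}=\sqrt k\cdot q^3=k^{\frac12+\frac{3}{2d-2}}.
\end{equation}

The first of the following two lemmas implies that a path which leaves its line cannot return.

\begin{lemma}\label{lem:convex}
Let $1\leq r\leq\ell$ and $u,u_1,\ldots,u_r\in D$.
If $u_1+\cdots+u_r\equiv ru \pmod M$, then $u_1=\cdots=u_r=u$.
\end{lemma}
\begin{proof}
All coordinates on both sides lie between $1$ and $\ell q=M$.
Hence the two sides are equal as integer vectors.
All directions have the same norm, so
\[
\sum_{i=1}^r\|u_i-u\|^2=2r\|u\|^2-2\Bigl\langle\sum_{i=1}^r u_i,\,u\Bigr\rangle=0.\qedhere
\]
\end{proof}

A {\em role assignment\/} gives every line a role from $[h]$ in each of the $\ell$ layers.
A set $A$ of lines {\em fills\/} a hub $(j,w)$ if every role is taken, in layer $j$, by some line of $A$ through this hub.

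\begin{lemma}\label{lem:roles}
There is a role assignment under which every set of $g$ lines fills some hub.
\end{lemma}
\begin{proof}
Choose all $k\ell$ roles independently and uniformly at random.
Fix a set $A$ of $g$ lines and a layer $j$.
If $A$ fills no hub of this layer, we can name one role at each of its $N$ hubs so that every line of $A$ avoids the role named at its hub.
There are $h^N\leq e^{hN}$ ways to name the roles.
For each of them, the probability that all lines of $A$ avoid their named role is
\[
(1-1/h)^g\leq e^{-g/h}=e^{-2hN}.
\]
Hence $A$ fills no hub of layer $j$ with probability at most $e^{-hN}$.
The layers are independent, so $A$ fills no hub at all with probability at most $e^{-hN\ell}$.

There are at most $k^g$ sets $A$.
The probability that one of them fills no hub is therefore at most
\[
k^g e^{-hN\ell}=\exp\bigl(hN(2h\ln k-\ell)\bigr).
\]
Since $\ln k=d(2d-2)\ln\ell<2d^2\sqrt\ell$, we have $2h\ln k<4d^2h\sqrt\ell=\ell$.
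Thus the probability is less than $1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every fixed $0<\varepsilon<1/2$ it is W[1]-hard, with parameter $k$, to distinguish instances of MDP with $\OPT=k$ from instances with $\OPT<k^{1/2+\varepsilon}$.
Consequently, MDP has no FPT algorithm with approximation ratio $k^{1/2-\varepsilon}$ unless ${\rm FPT}={\rm W[1]}$.
This also holds for edge-disjoint paths, and even if the overlap graph is triangle-free.
\end{theorem}
\begin{proof}
Let $\mathcal I$ be an instance of GT with parameter $\kappa$ and values in $[m]$.
Set $h=2\kappa$, and let $d\geq4$ be an integer to be chosen at the end.
We construct an instance $\mathcal J$ of MDP with $k=q^{2d-2}$ requests and the following two properties.
(a)~If $\mathcal I$ has a solution, then $\OPT=k$.
(b)~If $\mathcal I$ has no solution, then $\OPT<g$.

We first compute $D$ and a role assignment as in Lemma~\ref{lem:roles} by exhaustive search.
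The time needed is a computable function of $\kappa$ and $d$.
At every hub we place a separate crossbar for $\mathcal I$.
Its ports are the lines through the hub, with the roles that they have in the layer of the hub.
Thus every line $\lambda$ is a port of exactly one crossbar in each layer $j$.
Let $\pin_j(\lambda)$ and $\pout_j(\lambda)$ be its two vertices there.
For every line $\lambda$ and every $j<\ell$ we add an edge from $\pout_j(\lambda)$ to $\pin_{j+1}(\lambda)$, called a {\em connector\/} of $\lambda$.
The request of $\lambda$ is $(\pin_1(\lambda),\pout_\ell(\lambda))$.

The resulting graph $G$ is acyclic, since the crossbars are acyclic and connectors lead to the next layer.
It consists of $\ell N$ crossbars with at most $|D|^2m^2$ positions each, so its size is polynomial in $k$ and $m$.
Every vertex $\pin_j(\lambda)$ has in-degree at most $1$, and every vertex $\pout_j(\lambda)$ has out-degree at most $1$.
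Hence $\mathcal J$ is narrow, and by Proposition~\ref{prop:narrow} it suffices to consider vertex-disjoint paths.
In the Appendix we verify that the overlap graph of $\mathcal J$ is triangle-free.

(a) Suppose that $\mathcal I$ has a solution.
By Lemma~\ref{lem:cross}(a), every crossbar contains vertex-disjoint paths for all of its ports.
For each line, join its $\ell$ paths by its connectors.
This routes all $k$ requests.

(b) We first show that every path $P$ for the request of a line $\lambda=(z,u)$ uses only connectors of $\lambda$.
The path starts in the crossbar at hub $(1,z+u)$ and ends in the crossbar at hub $(\ell,z+\ell u)$.
For each $j<\ell$ it uses exactly one connector from layer $j$ to layer $j+1$.
Let $u_j$ be the direction of the line to which this connector belongs.
The connector leads from some hub $(j,w)$ to the hub $(j+1,w+u_j)$.
Therefore
\[
u_1+\cdots+u_{\ell-1}\equiv(\ell-1)u\pmod M.
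\]
Lemma~\ref{lem:convex} gives $u_j=u$ for all $j$.
By induction, $P$ visits the hub $(j,z+ju)$ in every layer $j$.
The only line of direction $u$ through this hub is $\lambda$, which proves the claim.
In particular, for every $j$, the path $P$ contains a path from $\pin_j(\lambda)$ to $\pout_j(\lambda)$ inside the corresponding crossbar.

Now suppose that the requests of a set $A$ of $g$ lines are routable.
By Lemma~\ref{lem:roles}, $A$ fills some hub.
Restrict the paths to the crossbar at this hub.
We obtain vertex-disjoint paths for a set of ports in which all $2\kappa$ roles occur.
By Lemma~\ref{lem:cross}(b), $\mathcal I$ has a solution.
This proves (b).

It remains to choose $d$.
Take a constant $d\geq4$ with $3/(2d-2)\leq\varepsilon$.
Then $k$ depends only on $\kappa$, so we have a deterministic parameterized reduction.
By~\eqref{eq:g} we have $g\leq k^{1/2+\varepsilon}$, and Proposition~\ref{prop:gt} yields the hardness claim.
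Finally, an algorithm with ratio $k^{1/2-\varepsilon}$ routes at least $k^{1/2+\varepsilon}$ requests if $\OPT=k$, and so it distinguishes the two cases.
\end{proof}

Since $\OPT\leq k$, the lower bound applies all the more to algorithms parameterized by the size of an optimal solution.
The reduction also gives two quantitative refinements.

\begin{corollary}\label{cor:refine}
The following statements hold for vertex-disjoint and for edge-disjoint paths.
\begin{enumerate}
\item[(a)] There is a constant $c$ such that it is W[1]-hard to distinguish $\OPT=k$ from $\OPT<\sqrt k\cdot2^{c\sqrt{\log k\log\log k}}$.
\item[(b)] Assume ETH. For every $0<\varepsilon<1/2$ there is a $\delta>0$ such that no algorithm distinguishes $\OPT=k$ from $\OPT<k^{1/2+\varepsilon}$ in time $f(k)\,n^{k^\delta}$, for any computable $f$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Run the reduction with $d=2h$, so that $k$ still depends only on $\kappa$.
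Then $\ell=256h^6$, which gives $\log q=\Theta(h\log h)$ and $\log k=\Theta(h^2\log h)$.
Hence $\log q=O(\sqrt{\log k\log\log k})$, and the claim follows from~\eqref{eq:g}.

(b) Choose the constant $d$ as in Theorem~\ref{th:main}.
Then $k=(8d^2\kappa)^{4d(d-1)}$.
For $\delta=1/(8d(d-1))$ we get $k^\delta=\sqrt{8d^2\kappa}$.
As $n$ is polynomial in $k$ and $m$, such an algorithm would solve GT in time $f'(\kappa)\,m^{O(\sqrt\kappa)}$ for a computable $f'$.
This contradicts Proposition~\ref{prop:gt}.
\end{proof}

\section{Routing along shortest paths}\label{sec:short}
In undirected graphs, an optimal set of disjoint paths can be found by an FPT algorithm~\cite{RS}.
This changes if no request accepts a detour.

\begin{definition}[MAX DISJOINT SHORTEST PATHS]
Given an undirected graph with unit edge lengths and $k$ requests, connect as many requests as possible by pairwise disjoint paths, each of which is a shortest path between its terminals.
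\end{definition}

A standard subdivision of edges carries our lower bounds over to this problem.

\begin{theorem}\label{th:short}
The lower bounds of Theorem~\ref{th:main} and Corollary~\ref{cor:refine} hold for MAX DISJOINT SHORTEST PATHS, with vertex-disjoint as well as edge-disjoint paths.
In particular, the problem has no FPT algorithm with approximation ratio $k^{1/2-\varepsilon}$ unless ${\rm FPT}={\rm W[1]}$.
\end{theorem}
\begin{proof}
Take the instance $\mathcal J$ from the proof of Theorem~\ref{th:main}, and let $\pi$ number the vertices of $G$ by $1,\ldots,n$ in topological order.
Replace every edge $(v,w)$ by an undirected path with $\pi(w)-\pi(v)$ edges.
Extend $\pi$ to the new vertices so that it increases by $1$ along every edge of this path.
Call the resulting graph $G'$ and keep the requests.
The size of $G'$ is polynomial in $n$.

Consider a request $(s,t)$.
Every path from $s$ to $t$ in $G'$ has at least $\pi(t)-\pi(s)$ edges.
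Equality holds if and only if $\pi$ increases in every step, that is, if and only if the path is the subdivision of a directed path in $G$.
Such a directed path exists whether or not $\mathcal I$ has a solution, because every port of a crossbar has a path.
Hence the shortest paths from $s$ to $t$ in $G'$ are exactly the subdivisions of the directed paths from $s$ to $t$ in $G$.
This correspondence preserves vertex-disjointness and edge-disjointness, so the two instances have the same optimum.
\end{proof}

\section{Conclusions}
We have shown that FPT algorithms for disjoint paths in acyclic digraphs must lose a factor of $k^{1/2-o(1)}$, unless ${\rm FPT}={\rm W[1]}$.
The bound holds even if all requests can be routed, and it is tight for instances with a triangle-free overlap graph.
By Proposition~\ref{prop:alg}, a larger exponent would require instances in which three requests overlap pairwise.
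On general acyclic instances we know of no FPT algorithm with ratio $o(k)$.
It would be interesting to decide whether such an algorithm exists, and in particular whether $k^{\Omega(1)}$ requests can be routed whenever all $k$ are routable.

\section*{Appendix}

\begin{proposition}
The overlap graph of the instance $\mathcal J$ in the proof of Theorem~\ref{th:main} is triangle-free.
\end{proposition}
\begin{proof}
We identify each request with its line.
Every path for a line $\lambda$ uses only connectors of $\lambda$.
By Lemma~\ref{lem:strip}, the region of $\lambda$ therefore contains only the vertices $\pin_j(\lambda)$ and $\pout_j(\lambda)$ and vertices in the strips of $\lambda$.
Different strips of the same orientation are disjoint.
Hence two adjacent lines pass through a common hub at which one is horizontal and the other is vertical.

Two distinct lines have at most one hub in common.
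Indeed, if lines with directions $u$ and $u'$ meet in layers $j<j'$, then $(j'-j)u\equiv(j'-j)u'\pmod M$.
Lemma~\ref{lem:convex} gives $u=u'$, and so the lines are equal.

Now suppose that three distinct lines are pairwise adjacent, and consider the three hubs in which they meet.
Assume first that two of these hubs lie in the same layer.
One of the lines passes through both, so the two hubs coincide.
All three lines pass through this hub, and it is the only common hub of any two of them.
But two of the lines have the same orientation there, which is a contradiction.

Hence the three hubs lie in layers $j_1<j_2<j_3$.
Let $u$ be the direction of the line through the first and third hub, $u'$ that of the line through the first and second, and $u''$ that of the line through the second and third.
Then
\[
(j_2-j_1)u'+(j_3-j_2)u''\equiv(j_3-j_1)u\pmod M.
\]
Lemma~\ref{lem:convex} gives $u=u'$.
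Thus two distinct lines with the same direction pass through the first hub, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. {\em Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem{BFG} M.~Bentert, F.~V. Fomin and P.~A. Golovach. Tight approximation and kernelization bounds for vertex-disjoint shortest paths. {\em Proc. STACS}, 2025.

\bibitem{CLN} P.~Chalermsook, B.~Laekhanukit and D.~Nanongkai. Pre-reduction graph products: Hardnesses of properly learning DFAs and approximating EDP on DAGs. {\em Proc. FOCS}, 2014.

\bibitem{CKS} C.~Chekuri, S.~Khanna and F.~B. Shepherd. An $O(\sqrt n)$ approximation and integrality gap for disjoint paths and unsplittable flow. {\em Theory of Computing} 2, 2006.

\bibitem{C} R.~Chitnis. A tight lower bound for edge-disjoint paths on planar DAGs. {\em SIAM J. Discrete Math.} 37, 2023. arXiv:2101.10742.

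\bibitem{CTW} R.~Chitnis, S.~Thomas and A.~Wirth. Lower bounds for approximate (\& exact) $k$-disjoint-shortest-paths. arXiv:2408.03933, 2024.

\bibitem{CGKT} J.~Chuzhoy, V.~Guruswami, S.~Khanna and K.~Talwar. Hardness of routing with congestion in directed graphs. {\em Proc. STOC}, 2007.

\bibitem{CFK} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. {\em Parameterized Algorithms}. Springer, 2015.

\bibitem{DR} A.~Dudek and V.~R\"odl. On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers. {\em Combinatorica} 31, 2011.

\bibitem{FHW} S.~Fortune, J.~Hopcroft and J.~Wyllie. The directed subgraph homeomorphism problem. {\em Theoret. Comput. Sci.} 10, 1980.

\bibitem{GKRSY} V.~Guruswami, S.~Khanna, R.~Rajaraman, F.~B. Shepherd and M.~Yannakakis. Near-optimal hardness results and approximation algorithms for edge-disjoint paths and related problems. {\em J. Comput. Syst. Sci.} 67, 2003.

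\bibitem{MS} D.~Marx and A.~Sidiropoulos. The limited blessing of low dimensionality: When $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. {\em Proc. SoCG}, 2014.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors XIII. The disjoint paths problem. {\em J. Combin. Theory Ser. B} 63, 1995.

\bibitem{RSz} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. {\em Colloq. Math. Soc. J\'anos Bolyai} 18, 1978.

\bibitem{S} A.~Slivkins. Parameterized tractability of edge-disjoint paths on directed acyclic graphs. {\em SIAM J. Discrete Math.} 24, 2010.

\bibitem{W} M.~W{\l}odarczyk. Constant approximating disjoint paths on acyclic digraphs is W[1]-hard. {\em Proc. ISAAC}, 2024. arXiv:2409.03596.

\end{thebibliography}

\end{document}
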